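\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
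\newtheorem{rem}[thm]{Remark}
\newtheorem*{rmk}{Remark}

\title[Systole inequalities up congruence towers]{A short proof of the systole inequalities\\ up congruence towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lapan, Linowitz and Meyer proved that the systole of an arithmetic simple locally symmetric space grows at least logarithmically in volume up congruence towers. We deduce their four main theorems from one elementary inequality for the eigenvalues of a matrix congruent to the identity. The argument applies at every level, and its multiplicative constants depend only on the dimension. For special linear manifolds it leads to the optimal constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a locally symmetric manifold of finite volume and noncompact type. Its \textit{systole} $\sys(M)$ is the infimum of the lengths of its closed geodesics. When $M$ is arithmetic, it has a principal congruence cover $M_q$ for each integer $q\ge1$, and one seeks inequalities of the form
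\begin{align}\label{eq:shape}
\sys(M_q)\ge c_1\log(\Vol(M_q))-c_2
\end{align}
with $c_1>0$ and $c_2$ independent of $q$.

Buser and Sarnak \cite{BS} obtained $c_1=\frac43$ for compact arithmetic surfaces defined over $\Q$. Katz, Schaps and Vishne \cite{KSV} treated other number fields and hyperbolic $3$-manifolds, and Murillo \cite{Mur} treated hyperbolic manifolds of the first type in every dimension. For compact $M$ in general, Gromov \cite[3.C.6]{Gromov} proved \eqref{eq:shape} with an unspecified constant. Lapan, Linowitz and Meyer \cite{LLM} found explicit constants for all arithmetic simple locally symmetric manifolds, compact or not. Their levels are the prime powers $q=p^m$, with finitely many primes $p$ excluded.

Our purpose is to give a short proof of the four main theorems of \cite{LLM}. We state them in their original order and in the stronger form that the proof yields. Each remains true with any smaller positive multiplicative constant (Lemma \ref{lem:volume}), so the original statements follow on taking $q=p^m$.

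We start with \textit{standard special linear manifolds} of degree $n$. These are the quotients of $\SL_n(\R)/\SO(n)$ that come from central simple algebras over $\Q$ (see Section \ref{section:speciallinear}). They carry the \textit{geometric metric}, which is given by the form $2\tr(YY')$.

\begin{mainthm}\label{thm:A}
Let $M$ be a standard special linear manifold of degree $n\ge2$. There is a constant $c:=c(M)$ such that for all integers $q\ge1$,
\[
\sys(M_q)\ge \frac{4}{n^2}\log(\Vol(M_q))-c.
\]
\end{mainthm}

The constant in \cite{LLM} is the smaller number $\frac{2\sqrt2}{n(n^2-1)}$. At prime power levels a slightly more careful count raises $\frac4{n^2}$ to $\frac{4}{n^2-1}$, which is optimal (Proposition \ref{prop:sharp}). For $n=2$ this is the constant of Buser and Sarnak.

Next come the standard hyperbolic manifolds (see Section \ref{section:hyperbolic}). The sectional curvature is normalized to be $-1$ in the real case, and to range over $[-1,-\frac14]$ in the complex and quaternionic cases.

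\begin{mainthm}\label{thm:B}
Let $N$ be a noncompact standard real, complex or quaternionic arithmetic hyperbolic manifold, of dimension $n$, $2n$ or $4n$ respectively, where $n\ge2$. There is a constant $c_2:=c_2(N)$ such that for all integers $q\ge1$,
\[
\sys(N_q)\ge c_1\log(\Vol(N_q))-c_2,\qquad
c_1=\begin{cases}
2/(n+1)^2&\text{in the real and complex cases,}\\
1/(n+1)^2&\text{in the quaternionic case.}
\end{cases}
\]
\end{mainthm}

These values exceed the constants $\frac{2\sqrt2}{n(n+1)^2}$, $\frac1{n(n+1)(n+2)}$ and $\frac{1}{2\sqrt2(n+1)^2(2n+3)}$ of \cite{LLM}. Arguments tailored to the individual hyperbolic spaces do better for suitable covers \cite{Mur,Kim,EKM}, and we do not recover those results.

The last two theorems concern arbitrary fields of definition (see Section \ref{section:general}).

\begin{mainthm}\label{thm:C}
Let $N$ be an arithmetic simple locally symmetric manifold of dimension $n$, with either the Killing metric or the subspace metric of \cite{LLM}. Let $\mu$ be either Riemannian volume or Prasad's arithmetic measure. There is an explicit constant $c_2:=c_2(N,\mu)$ such that for all integers $q\ge1$,
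\[
\sys(N_q)\ge \frac{8}{n^2(n+1)^2}\log(\mu(N_q))-c_2.
\]
\end{mainthm}

\begin{mainthm}\label{thm:D}
Let $N$ be an arithmetic hyperbolic $n$-manifold, $n\ge2$, with its metric of curvature $-1$. There is an explicit constant $c_2:=c_2(N)$ such that for all integers $q\ge1$,
\[
\sys(N_q)\ge \frac{8}{n^2(n+1)^2}\log(\Vol(N_q))-c_2.
\]
\end{mainthm}

In \cite{LLM} the multiplicative constants of these two theorems depend on an upper bound $V$ for the measure of $N$. In the hyperbolic case the constant is $c_1(n)/(\log V)^3$. This blows up as $V\downarrow1$, so we read that statement with $V$ bounded away from $1$, say $V\ge2$. It then follows from Theorem \ref{thm:D}.

All four theorems rest on Theorem \ref{thm:eigen}, whose proof takes a few lines. If $x=1+qy$ with $y$ integral, then the product of the nonzero eigenvalues of $y$ is a nonzero integer, and this forces some eigenvalue of $x$ far from the unit circle. The degree of the cover is bounded simply by the number of residue classes modulo $q$.

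By comparison, the proof in \cite{LLM} combines a trace--length inequality, Newton's identities, orders of finite matrix groups and, for the last two theorems, Prasad's volume formula. We use none of these. Kim \cite{Kim} gave a shorter trace argument, with constant $\frac{\sqrt2}{n^2-1}$ for special linear manifolds at prime levels. It quotes the trace--length inequality of \cite{LLM} and the orders of the finite classical groups. In the arXiv version it also tacitly assumes $\tr(x)\ne n$, which can fail (Remark \ref{rem:trace}).

The ingredients of our argument have precedents. The divisibility is the one behind Minkowski's lemma that congruence subgroups are torsion-free. The closest argument we know is that of Berland \cite{Ber}, who shows that a non-unipotent $x\in\SL_n(\Z)$ of level $q$ has displacement at least $C_n\log q$. He takes some nonzero coefficient of the characteristic polynomial of $x-1$ and passes to matrix entries and then to the Frobenius norm. We take the \textit{last} nonzero coefficient and estimate it by Mahler's bound \cite{Mahler} for a polynomial in terms of its measure (compare \cite{Sam}). This leads directly to the eigenvalues, and it gives a bound proportional to the number of eigenvalues different from $1$. That proportionality is what makes the degree of the field of definition cancel in Theorems \ref{thm:C} and \ref{thm:D}. The Cauchy--Schwarz step in Section \ref{section:speciallinear} is that of the Mahler--length bound in \cite{LLM2}, and the use of compact places in Section \ref{section:general} follows \cite{KSV}.

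\begin{rmk}
The base lattice is nowhere assumed to be torsion-free, so the theorems also apply to orbifolds.
\end{rmk}

\section{Preliminaries on Lengths, Volumes, and Towers}\label{section:prelims}

Let $\cG$ be a linear semisimple Lie group with finitely many components, $K$ a maximal compact subgroup, and $\mathfrak g=\mathfrak k\oplus\mathfrak p$ the Cartan decomposition. Give $X=\cG/K$ an invariant metric, and identify $\mathfrak p$ with the tangent space at the base point. We use \cite{Hel} as a general reference.

We say that $x\in\cG$ \textit{translates by} $\ell>0$ if $x\gamma(t)=\gamma(t+\ell)$ for some unit speed geodesic $\gamma$ of $X$ and all $t$. A closed geodesic of length $\ell$ in $\Lambda\backslash X$ gives an element of $\Lambda$ that translates by $\ell$. The following standard fact expresses $\ell$ in terms of eigenvalues.

\begin{lem}\label{lem:length}
Suppose that $x$ translates by $\ell$. Let $a_1,\dots,a_r$ be its eigenvalues in a real representation $\rho$ of $\cG$. Then the numbers $\lambda_i=\log\abs{a_i}$ are the eigenvalues of $d\rho(Y)$ for some $Y\in\mathfrak p$ with $\|Y\|=\ell$.
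\end{lem}

\begin{proof}
After conjugating $x$, we have $x\exp(tY)K=\exp((t+1)Y)K$ for all $t$, where $Y\in\mathfrak p$ and $\|Y\|=\ell$. Then $u=\exp(-Y)x$ fixes this geodesic pointwise, so $u\in K$ and $\Ad(u)Y=Y$. Hence $\rho(x)=e^{d\rho(Y)}\rho(u)$ with commuting factors. The eigenvalues of $d\rho(Y)$ are real, and those of $\rho(u)$ have modulus $1$.
\end{proof}

Now let $\cO$ be a ring that is free of rank $R$ as a $\Z$-module, and let $\Gamma$ be a subgroup of $\cO^\times$ that is embedded in $\cG$ as a lattice. Put $\Gamma(q)=\Gamma\cap(1+q\cO)$. If $\Lambda$ is commensurable with $\Gamma$ and $M=\Lambda\backslash X$, then the \textit{level $q$ cover} of $M$ is
\[
M_q=(\Lambda\cap\Gamma(q))\backslash X.
\]
For a prime $p$, the covers $M_{p^m}$ form the \textit{$p$-congruence tower}. Constants that depend on $M$ may also depend on the choice of $\Gamma$ and $\cO$. If $\Lambda$ is given only as a group of isometries of $X$, replace $\Gamma$ and $\Gamma(q)$ here and in the next proof by their images in the isometry group.

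\begin{lem}\label{lem:volume}
Let $\kappa>0$. Suppose that $\ell\ge\kappa\log(q/2)$ whenever $q\ge2$ and an element of $\Gamma(q)$ translates by $\ell$. Then \eqref{eq:shape} holds for all $q\ge1$ and all $0<c_1\le\kappa/R$, with
\[
c_2=\frac\kappa R\abs{\log(2^Rv)},\qquad v=[\Lambda:\Lambda\cap\Gamma]\Vol(M).
\]
The same is true if $\Vol$ is replaced throughout by a constant multiple of it.
\end{lem}

\begin{proof}
The quotient $\Gamma/\Gamma(q)$ injects into $\cO/q\cO$, which has $q^R$ elements. Thus $\Vol(M_q)\le vq^R$, and
\[
\sys(M_q)\ge\kappa\log\frac q2\ge\frac\kappa R\log\frac{\Vol(M_q)}{2^Rv}.
\]
Since the systole is nonnegative, the factor $\kappa/R$ may be lowered to $c_1$.
\end{proof}

\section{Eigenvalue Estimates in Congruence Subgroups}\label{section:eigen}

Eigenvalues are always counted with algebraic multiplicity.

\begin{thm}[Eigenvalue Bound]\label{thm:eigen}
Let $y$ be a complex square matrix whose characteristic polynomial has integer coefficients, and let $q\ge1$. Suppose that $x=1+qy$ satisfies $\abs{\det x}=1$. Let $a_1,\dots,a_s$ be the eigenvalues of $x$ that are different from $1$, and put $\lambda_i=\log\abs{a_i}$. Then
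\begin{align}\label{eq:eigen}
\sum_{i=1}^s\abs{\lambda_i}\ge 2s\log\frac q2.
\end{align}
\end{thm}

\begin{proof}
The numbers $(a_i-1)/q$ are the nonzero eigenvalues of $y$. Up to sign, their product is the last nonzero coefficient of its characteristic polynomial, so it has modulus at least $1$. Therefore
\[
q^s\le\prod_{i=1}^s\abs{a_i-1}\le 2^s\prod_{i=1}^s\max\{1,\abs{a_i}\}=2^s\exp\Big(\frac12\sum_{i=1}^s\abs{\lambda_i}\Big),
\]
where the equality holds because $\sum\lambda_i=\log\abs{\det x}=0$.
\end{proof}

\begin{rem}\label{rem:trace}
The trace alone cannot give such a bound. Let $y$ be the companion matrix of $t^3-qt-1$. Then $\det(1+qy)=1-q^3+q^3=1$, so $x=1+qy$ lies in the level $q$ subgroup of $\SL_3(\Z)$. It has three distinct eigenvalues, and yet $\tr(x)=3$.
\end{rem}

\section{Central Simple Algebras and the Proof of Theorem \ref{thm:A}}\label{section:speciallinear}

Let $A$ be a central simple algebra over $\Q$ with $A\otimes_\Q\R\cong\Mat_n(\R)$, and let $\cO$ be an order in $A$. It has rank $R=n^2$. Regarded as real $n\times n$ matrices, the elements of $\cO$ have characteristic polynomials in $\Z[t]$ \cite[\S\S9--10]{Reiner}. The group $\Gamma=\cO\cap\SL_n(\R)$ is a lattice in $\SL_n(\R)$ \cite{BHC}. A standard special linear manifold of degree $n$ is a quotient of $\SL_n(\R)/\SO(n)$ by a torsion-free lattice commensurable with such a $\Gamma$. (In \cite{LLM} the order is maximal, which we do not need.)

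\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $q\ge2$ and suppose that $x\in\Gamma(q)$ translates by $\ell$. In the notation of Theorem \ref{thm:eigen}, Lemma \ref{lem:length} gives $\ell^2=2\sum_{i=1}^s\lambda_i^2$. The $\lambda_i$ have sum zero and do not all vanish, so $s\ge2$. By Cauchy--Schwarz and \eqref{eq:eigen},
\begin{align}\label{eq:four}
\ell\ge\sqrt{\frac2s}\,\sum_{i=1}^s\abs{\lambda_i}\ge2\sqrt{2s}\,\log\frac q2\ge4\log\frac q2.
\end{align}
Now apply Lemma \ref{lem:volume} with $\kappa=4$ and $R=n^2$.
\end{proof}

The following refinement is not used elsewhere in the paper.

\begin{prop}\label{prop:sharp}
If $q$ is restricted to prime powers, then Theorem \ref{thm:A} holds with $\frac4{n^2-1}$ in place of $\frac4{n^2}$. For each $n\ge2$ there is an $M$ for which no larger constant works up the $p$-congruence tower for any $p\ne3$.
\end{prop}

\begin{proof}
Let $q=p^m$. Inside $(\cO/q\cO)^\times$, let $H$ be the image of $\Gamma$ and let $S$ be the group of scalars $(\Z/q\Z)^\times$, which embeds because $\cO\cap\Q=\Z$. We have $\abs S\ge q/2$. If $u\in\Z$ represents an element of $H\cap S$, then $u+qy\in\Gamma$ for some $y\in\cO$, so $1=\det(u+qy)\equiv u^n\pmod q$. The group $S$ has a cyclic subgroup of index at most $2$, so $\abs{H\cap S}\le2n$. Hence
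\[
[\Gamma:\Gamma(q)]=\frac{\abs{HS}\,\abs{H\cap S}}{\abs S}\le 4n\,q^{n^2-1}.
\]
Thus $\Vol(M_q)\le4nv\,q^{n^2-1}$, and the first assertion follows from \eqref{eq:four}.

For the second, take $\cO=\Mat_n(\Z)$, $\Lambda=\Gamma(3)$ and $p\neq3$, so that $\Lambda\cap\Gamma(q)=\Gamma(3q)$. This group contains the positive definite symmetric matrix
\[
\begin{pmatrix}1+9q^2&3q\\3q&1\end{pmatrix}\oplus I_{n-2},
\]
which translates by at most $2\log(9q^2+2)$. On the other hand,
\[
\frac{\Vol(M_q)}{\Vol(M)}=\abs{\SL_n(\Z/q\Z)}=q^{n^2-1}\prod_{j=2}^n(1-p^{-j})\ge\tfrac12q^{n^2-1}.
\]
So $\sys(M_q)\le\frac4{n^2-1}\log(\Vol(M_q))+O(1)$.
\end{proof}

\section{Standard Hyperbolic Manifolds and the Proof of Theorem \ref{thm:B}}\label{section:hyperbolic}

Let $F$ be $\Q$, an imaginary quadratic field, or a definite quaternion algebra over $\Q$, and put $b=\dim_\Q F\in\{1,2,4\}$. Let $W=F^{n+1}$ carry a Hermitian form of signature $(n,1)$. Let $\cG$ be the corresponding group $\SO(n,1)$, $\SU(n,1)$ or $\Sp(n,1)$, acting on $W\otimes_\Q\R$. Choose a $\Z$-lattice $L$ spanning $W$, and set
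\[
\cO=\{y\in\End_F(W):yL\subset L\},\qquad \Gamma=\cG\cap\cO^\times.
\]
The ring $\cO$ has rank $R=b(n+1)^2$, and $\Gamma$ is a lattice in $\cG$ \cite{BHC}. The manifolds of Theorem \ref{thm:B} are those commensurable with some $\Gamma\backslash X$. In a basis of $L$, the elements of $\cO$ are integer matrices, and $\Gamma(q)$ is the intersection of $\cG$ with the level $q$ subgroup of $\SL_{b(n+1)}(\Z)$. So our towers are those of \cite[\S8]{LLM}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
A nonzero $Y\in\mathfrak p$ acts on $W\otimes_\Q\R$ with eigenvalues $0$ and $\pm t$, for some $t>0$. With our normalization of the curvature, $\|Y\|=t$ in the real case and $\|Y\|=2t$ in the other two. Suppose that $x\in\Gamma(q)$ translates by $\ell$, and take $Y$ as in Lemma \ref{lem:length}. Then $s\ge1$, and each of the $s$ terms in \eqref{eq:eigen} is at most $t$, so $t\ge2\log(q/2)$. Lemma \ref{lem:volume} therefore applies, with $\kappa=2$ if $b=1$ and $\kappa=4$ if $b=2$ or $4$. In each case $\kappa/R$ is the stated constant.
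\end{proof}

\section{Simple Locally Symmetric Spaces and the Proofs of Theorems \ref{thm:C} and \ref{thm:D}}\label{section:general}

Let $k$ be a number field of degree $d$, and let $\mathrm G$ be an adjoint semisimple $k$-group of dimension $\delta$. Suppose that $\cG=\mathrm G(k_w)$ is a noncompact simple Lie group for one archimedean place $w$, and that $\mathrm G$ is compact at all other archimedean places. Put $e=[k_w:\R]$, so that $\dim\cG=e\delta$. In \cite{LLM} the place $w$ is real. We also allow $e=2$, so as to include every arithmetic hyperbolic $3$-manifold.

Let $W$ be the Lie algebra of $\mathrm G$, a $k$-vector space of dimension $\delta$ on which $\mathrm G(k)$ acts faithfully. Choose an $\cO_k$-lattice $L$ spanning $W$, and set
\[
\cO=\{y\in\End_k(W):yL\subset L\},\qquad\Gamma=\mathrm G(k)\cap\cO^\times.
\]
The ring $\cO$ has rank $R=d\delta^2$, and $\Gamma$ is a lattice in $\cG$ \cite{BHC}. An \textit{arithmetic simple locally symmetric manifold} is a manifold commensurable with some $\Gamma\backslash X$. A $\Z$-basis of $L$ turns the elements of $\cO$ into integer matrices of size $d\delta$, and $\Gamma(q)$ consists of the elements of $\Gamma$ that are congruent to the identity matrix modulo $q$. So our towers are those of \cite[\S7]{LLM}.

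We need only one property of the metric: for $Y\in\mathfrak p$,
\begin{align}\label{eq:metric}
\text{every eigenvalue of $\ad Y$ has modulus at most $\|Y\|$.}
\end{align}
This holds for the Killing metric, where $\|Y\|^2=\tr((\ad Y)^2)$. It holds for the subspace metric, where $\|Y\|^2$ is twice the trace of $Y^2$ on $W\otimes_\Q\R$, because this space contains $\mathfrak g$ as a summand. It also holds on real hyperbolic space of curvature $-1$, where the nonzero eigenvalues of $\ad Y$ are $\pm\|Y\|$.

\begin{proof}[Proofs of Theorems \ref{thm:C} and \ref{thm:D}]
Suppose that $x\in\Gamma(q)$ translates by $\ell$. Let $f\in k[t]$ be the characteristic polynomial of $x$ on the $k$-vector space $W$, and let $s_0$ be the number of its roots that are different from $1$. On the $\Z$-module $L$, the characteristic polynomial of $x$ is $\prod_\sigma f^\sigma$, the product being over the $d$ embeddings $\sigma\colon k\to\C$. Each factor has $s_0$ roots different from $1$, so Theorem \ref{thm:eigen} applies with $s=ds_0$.

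If $\sigma$ does not induce $w$, then the roots of $f^\sigma$ are eigenvalues of an element of a compact group, and they contribute $0$ to \eqref{eq:eigen}. The roots of the other $e$ factors are the eigenvalues of $\Ad(x)$ on $\mathfrak g$. By Lemma \ref{lem:length} these are not all of modulus $1$, so $s_0\ge1$. By the same lemma and \eqref{eq:metric}, each contributes at most $\ell$. Therefore
\[
es_0\,\ell\ge2ds_0\log\frac q2.
\]
So Lemma \ref{lem:volume} applies with $\kappa=2d/e$. The degree $d$ cancels in the quotient:
\[
\frac\kappa R=\frac2{e\delta^2}\ge\frac2{(\dim\cG)^2}\ge\frac8{n^2(n+1)^2}.
\]
The last step holds because the isometry group of a Riemannian $n$-manifold has dimension at most $n(n+1)/2$.

This proves both theorems for Riemannian volume. Arithmetic measure is induced by a Haar measure \cite{Prasad}, so on $N$ and its covers it is a fixed multiple of Riemannian volume. It is thus covered by the last sentence of Lemma \ref{lem:volume}.
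\end{proof}

\begin{rem}
The algebras in \cite[\S4]{LLM} are defined over $\Q$, but the introduction of that paper also counts all arithmetic hyperbolic surfaces as standard of degree $2$, with constant $\frac{\sqrt2}3$. The same argument covers this reading. Let $\cO$ be an order in a quaternion algebra over a totally real field of degree $d$, split at exactly one real place, and let $\Gamma$ be its group of norm one elements. Then $R=4d$. The $d$ real places give block diagonal matrices in $\Mat_2(\C)^d$, and for elements of $\cO$ these have integer characteristic polynomials. If $x\in\Gamma(q)$ translates by $\ell$, then its reduced trace is not $2$, so no block has eigenvalue $1$ and $s=2d$. Only the split block contributes to \eqref{eq:eigen}, and it contributes $\ell$. Hence $\ell\ge4d\log(q/2)$, and Lemma \ref{lem:volume} gives \eqref{eq:shape} with $c_1=1>\frac{\sqrt2}3$.
\end{rem}

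\end{document}
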